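# A short proof of the formula for the ordinal length of a module

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordinal length of a finitely generated module over a commutative Noetherian ring is determined by the dimensions and multiplicities of its associated primes. This is the main theorem of Schoutens' *The theory of ordinal length*; an earlier proof is due to Cornulier. We give a simpler proof, valid in every Krull dimension, by showing that the two sides of the formula satisfy the same recursion. For one side this takes one extremal choice, and for the other it takes one localization.

## 1. The theorem

Throughout, $R$ is a commutative Noetherian ring, modules are finitely generated, and $\mathfrak p,\mathfrak q$ are prime ideals. By the ascending chain condition we may define ordinals

$$
\ell(M)=\sup\{\ell(M/K)+1 : 0\ne K\subseteq M\},\qquad
\dim\mathfrak p=\sup\{\dim\mathfrak q+1 : \mathfrak q\supsetneq\mathfrak p\},
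$$

where $\sup\emptyset=0$. The *ordinal length* $\ell(M)$ is the foundation rank of $0$ among the submodules of $M$ ordered by reverse inclusion. It is written $\operatorname{len}(M)$ in [S]. The ordinal $\dim\mathfrak p$ is the usual Krull dimension of $R/\mathfrak p$ whenever the latter is finite.

The *local multiplicity* $m_{\mathfrak p}(M)$ is the length of $H^0_{\mathfrak pR_{\mathfrak p}}(M_{\mathfrak p})$, the largest $R_{\mathfrak p}$-submodule of finite length in $M_{\mathfrak p}$. It is nonzero exactly when $\mathfrak p$ is associated to $M$, that is, when $M$ contains a copy of $R/\mathfrak p$. A module has finitely many associated primes, and a nonzero module has at least one [M, §6].

The *cohomological rank* of $M$ is the ordinal with Cantor normal form

$$
c(M)=\sum_i\omega^i\cdot c_i(M),\qquad c_i(M)=\sum_{\dim\mathfrak p=i}m_{\mathfrak p}(M),
$$

with exponents in decreasing order. Write $\oplus$ for the natural (shuffle) sum, which adds Cantor normal forms coefficientwise.

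**Theorem.** *For every finitely generated $R$-module $M$ we have $\ell(M)=c(M)$, that is,*

$$
\ell(M)=\bigoplus_{\mathfrak p\in\operatorname{Ass}M}\omega^{\dim\mathfrak p}\cdot m_{\mathfrak p}(M).
$$

For $R$ of finite Krull dimension this is [S, Theorem 4.1]. The statement also covers a Noetherian module $M$ over an arbitrary commutative ring $A$, because $A/\operatorname{Ann}M$ is Noetherian.

### Previous proofs

Ordinal length goes back to Bass [Ba] and Gulliksen [G], and was developed further by Brookfield [Br]. Gulliksen proved two basic results:

- *semi-additivity*: $\ell(M/N)+\ell(N)\le\ell(M)\le\ell(M/N)\oplus\ell(N)$;
- the *dimension theorem*: the leading exponent of $\ell(M)$ is the Krull dimension of $M$.

With these one can compute $\ell(M)$ from a critical series; see [C2, §3.1].

Schoutens [S] first proves semi-additivity and the dimension theorem (Theorems 3.1 and 3.4). He combines their lower bounds with two lemmas on the behaviour of local multiplicities under arbitrary surjections (Lemmas 4.2 and 4.3). Two further transfinite inductions then give the formula.

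The simplest earlier proof I know is Cornulier's [C1, Lemmas 4–7 and Proposition 8]. It predates [S] and allows ordinal dimensions. He checks directly that $c$ satisfies the definition of $\ell$. Two additivity lemmas show that $c$ drops on every proper quotient. He then constructs proper quotients whose values of $c$ are cofinal in $c(M)$. There are three constructions, according as the least dimension of an associated prime is zero, a limit, or a successor. The last uses the powers of a prime of prescribed dimension and a growth lemma based on Nakayama's lemma.

### What is new

The contribution is the proof. We show separately that $\ell$ and $c$ satisfy the recursion

$$
f(M)=\sup\bigl\{f(M/N)+\omega^{\dim\mathfrak p}\ :\ \mathfrak p\text{ prime},\ N\subseteq M,\ N\cong R/\mathfrak p\bigr\}.\tag{$*$}
$$

The key step is to consider the *least possible drop* in $\ell$ when a copy of $R/\mathfrak p$ is factored out of any module. A single line, (3) below, bounds this drop. This has two effects.

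1. That line replaces semi-additivity and the dimension theorem in Schoutens' proof. It replaces the growth lemma and all three constructions in Cornulier's. We construct no cofinal family of quotients, choose no prime of prescribed dimension, and never distinguish zero, successor and limit ordinals.
2. The general additivity lemmas of both proofs become unnecessary. We only need to know how a local multiplicity changes when a *simple* submodule is factored out.

Two ingredients are inherited. The localization in Lemma 2, with its choice of an associated prime of least dimension, is a special case of computations in both [C1] and [S]. The absorption rule (1) is used to compare degrees in [S, Corollary 3.3], where it is applied to a consequence of semi-additivity.

## 2. The proof

We use only elementary properties of ordinal addition. It is associative, weakly increasing in the left argument, and strictly increasing in the right argument. If $\alpha<\beta$, then $\beta=\alpha+\delta$ for a unique $\delta>0$.

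For $\beta\neq0$, let $\deg\beta$ be the leading exponent of its Cantor normal form. The sum $\alpha+\beta$ is obtained by deleting the terms of $\alpha$ with exponent below $\deg\beta$ and then adding coefficientwise. In particular, for nonzero $\alpha$ and $\beta$,

$$
\alpha+\beta\le\beta\quad\Longrightarrow\quad\deg\alpha<\deg\beta.\tag{1}
$$

**Lemma 1.** *The function $\ell$ satisfies $(*)$.*

*Proof.* Every nonzero $K\subseteq M$ contains a copy $N$ of some $R/\mathfrak p$, and then $\ell(M/K)+1\le\ell(M/N)+\omega^{\dim\mathfrak p}$. This gives "$\le$" in $(*)$.

For "$\ge$", fix $\mathfrak p$ and consider all pairs of modules $N\subseteq M$ with $N\cong R/\mathfrak p$. Each pair has $\ell(M)=\ell(M/N)+\delta$ for some $\delta>0$. Let $\delta_{\mathfrak p}$ be the least $\delta$ that occurs, so that

$$
\ell(M)\ge\ell(M/N)+\delta_{\mathfrak p}\quad\text{for every such pair.}\tag{2}
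$$

It suffices to show that $\delta_{\mathfrak p}\ge\omega^{\dim\mathfrak p}$.

Take a pair with equality in (2). For any prime $\mathfrak q\supsetneq\mathfrak p$, pick $x\in\mathfrak q\setminus\mathfrak p$. Then $xN\cong R/\mathfrak p$, $\ xN\subseteq\mathfrak qN$, and $N/\mathfrak qN\cong R/\mathfrak q$. Applying (2) to the pairs $xN\subseteq M$ and $N/\mathfrak qN\subseteq M/\mathfrak qN$ gives

$$
\ell(M)\ \ge\ \ell(M/xN)+\delta_{\mathfrak p}\ \ge\ \ell(M/\mathfrak qN)+\delta_{\mathfrak p}\ \ge\ \ell(M/N)+\delta_{\mathfrak q}+\delta_{\mathfrak p}.\tag{3}
$$

The left side equals $\ell(M/N)+\delta_{\mathfrak p}$, so $\delta_{\mathfrak p}\ge\delta_{\mathfrak q}+\delta_{\mathfrak p}$. By (1), we have $\deg\delta_{\mathfrak p}>\deg\delta_{\mathfrak q}$ whenever $\mathfrak q\supsetneq\mathfrak p$. Induction on $\dim\mathfrak p$ now gives $\deg\delta_{\mathfrak p}\ge\dim\mathfrak p$, as required. ∎

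**Lemma 2.** *The function $c$ satisfies $(*)$. The supremum is attained whenever $\mathfrak p$ has least dimension among the associated primes of $M$.*

*Proof.* For $M=0$ both sides are $0$. Otherwise let $N\subseteq M$ be a copy of $R/\mathfrak p$, and put $e=\dim\mathfrak p$.

A prime $\mathfrak q\ne\mathfrak p$ with $\dim\mathfrak q\ge e$ does not contain $\mathfrak p$. Hence $N_{\mathfrak q}=0$ and $m_{\mathfrak q}(M/N)=m_{\mathfrak q}(M)$.

The $R_{\mathfrak p}$-module $N_{\mathfrak p}$ is simple. So if $H$ is the largest submodule of finite length in $M_{\mathfrak p}$, then $H/N_{\mathfrak p}$ is the largest one in $M_{\mathfrak p}/N_{\mathfrak p}$. Hence $m_{\mathfrak p}(M/N)=m_{\mathfrak p}(M)-1$.

By the rule for ordinal addition,

$$
c(M/N)+\omega^e=\sum_{i\ge e}\omega^i\cdot c_i(M).
$$

This is at most $c(M)$, and it equals $c(M)$ if no associated prime of $M$ has dimension below $e$. ∎

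*Proof of the Theorem.* By Noetherian induction we may assume that $\ell$ and $c$ agree on all proper quotients of $M$. The right side of $(*)$ involves only proper quotients, so Lemmas 1 and 2 give $\ell(M)=c(M)$. ∎

## 3. Consequences

Nothing in this section is needed for the Theorem. We show that the other structural results of [S] now follow from it. The dimension theorem is immediate, since the dimension of a nonzero module is the largest dimension of an associated prime.

Write $\alpha\preceq\beta$ if each Cantor coefficient of $\alpha$ is at most the corresponding coefficient of $\beta$. This implies $\alpha\le\beta$. The following form of semi-additivity therefore recovers [S, Theorem 3.1 and Corollary 4.10] for Noetherian modules over any commutative ring.

**Corollary 3.** *If $0\to N\to M\to Q\to0$ is exact, then*

$$
\ell(Q)+\ell(N)\ \preceq\ \ell(M)\ \preceq\ \ell(Q)\oplus\ell(N),
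$$

*with equality on the right if the sequence splits.*

*Proof.* We may assume $N\ne0$. Let $e=\deg\ell(N)$, the largest dimension of a prime in the support of $N$. Left exactness of $H^0$ gives

$$
m_{\mathfrak p}(N)\le m_{\mathfrak p}(M)\le m_{\mathfrak p}(N)+m_{\mathfrak p}(Q).
$$

Equality holds on the right if the sequence splits. It also holds if $N_{\mathfrak p}$ has finite length, because then a finite-length submodule of $Q_{\mathfrak p}$ has a finite-length preimage in $M_{\mathfrak p}$. This is the case when $\dim\mathfrak p\ge e$, since no prime strictly contained in $\mathfrak p$ then lies in the support of $N$.

Summing over primes of dimension $i$ gives $c_i(N)\le c_i(M)\le c_i(N)+c_i(Q)$, with equality on the right if $i\ge e$ or if the sequence splits. The coefficient of $\omega^i$ in $c(Q)+c(N)$ is $c_i(N)+c_i(Q)$ for $i\ge e$, and $c_i(N)$ for $i<e$. Now apply the Theorem. ∎

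Unwinding $(*)$ gives another description of the length.

**Corollary 4.** *The length $\ell(M)$ is the maximum of the ordinal sums*

$$
\omega^{\dim\mathfrak p_r}+\dots+\omega^{\dim\mathfrak p_1}
$$

*over all filtrations $0=M_0\subset\dots\subset M_r=M$ with $M_j/M_{j-1}\cong R/\mathfrak p_j$.*

*Proof.* By $(*)$, we have $\ell(M/M_{j-1})\ge\ell(M/M_j)+\omega^{\dim\mathfrak p_j}$ for each $j$, so every such sum is at most $\ell(M)$. By Lemma 2 and the Theorem, equality holds throughout if we always choose $\mathfrak p_j$ of least dimension among the associated primes of $M/M_{j-1}$. This process reaches $M$ by the ascending chain condition. ∎

Finally, we recover the description of length by chains [S, Theorem 7.1]. A *chain of length $\gamma$* in $M$ is a strictly decreasing family $(K_\alpha)_{\alpha<\gamma}$ of nonzero submodules. One may append $K_\gamma=0$ to match the convention of [S].

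**Corollary 5.** *If $R$ has finite Krull dimension, then $\ell(M)$ is the greatest length of a chain in $M$.*

*Proof.* In any chain, $\ell(M/K_\alpha)$ increases strictly with $\alpha$ and stays below $\ell(M)$. So $\gamma\le\ell(M)$.

The preimage of a chain in $M/N$, followed by a chain in $N$, is a chain in $M$. By Corollary 4 it therefore suffices to find a chain of length $\omega^e$ in $D=R/\mathfrak p$, where $e=\dim\mathfrak p$.

For $e=0$, take $D$ alone. For $e>0$, choose $\mathfrak q\supsetneq\mathfrak p$ of dimension $e-1$ and $x\in\mathfrak q\setminus\mathfrak p$. By induction, each module $x^nD/\mathfrak qx^nD\cong R/\mathfrak q$ has a chain of length $\omega^{e-1}$. Since $\mathfrak qx^nD\supseteq x^{n+1}D$, the preimages of these chains for $n=0,1,2,\dots$ concatenate to a chain of length $\omega^e$. ∎
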